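\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{On the Jacobian syzygies of low degree of a hypersurface in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the minimal Jacobian syzygies of degree at most $d-1$ of a reduced hypersurface of degree $d$ in $\PP^n$. There are at least $n+1$ of them unless the hypersurface is free; for $n=3$ this proves a conjecture of Dimca and Sticlaru. If the singularities are isolated and the hypersurface is not a cone, there are at least $\binom{n+1}{2}-1$. This bound is sharp, and we describe the case of equality. The main tool is a bound on the rank of a bivector whose Koszul syzygy is not a minimal generator.
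\end{abstract}

\section{Introduction}

Let $S=\CC[x_0,\dots,x_n]$, $n\geq2$, and let $X\subset\PP^n$ be the hypersurface defined by a reduced form $f\in S$ of degree $d\geq2$. Write $f_i=\partial f/\partial x_i$. The \emph{Jacobian ideal} $(f_0,\dots,f_n)$ has height $c\geq2$. This is the codimension of $\sing(X)$ in $\PP^n$, with $c=n+1$ if $X$ is smooth. The hypersurface is a cone exactly when the $f_i$ are linearly dependent.

The module of \emph{Jacobian syzygies}
\[
AR(f)=\{(a_0,\dots,a_n)\in S^{n+1}:\ a_0f_0+\dots+a_nf_n=0\}
\]
has rank $n$ and is graded by the degree of the $a_i$. The degrees $d_1\leq\dots\leq d_p$ of its minimal generators are the \emph{exponents} of $X$. One calls $X$ \emph{free} if $AR(f)$ is free, that is, if $p=n$. We study the number
\[
m(X)=\#\{i:\ d_i\leq d-1\}.
\]

\subsection{Exponents of curves and surfaces}

A plane curve that is not free satisfies $d_3\leq d-1$, see \cite{DS1}. For surfaces in $\PP^3$, Dimca and Sticlaru proved that $d_3\leq d-1$ \cite[Proposition 4.11]{DS2}. They conjectured a positive answer to the following question, and checked it for three classes of surfaces \cite[Conjecture 1.3 and Remark 4.10]{DS2}.

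\begin{problem}\label{prob1}
Let $X\subset\PP^3$ be a reduced surface that is not free. Is $d_4\leq d-1$?
\end{problem}

A free hypersurface is singular in codimension two and has $m(X)=n$, while a smooth one has $m(X)=\binom{n+1}{2}$. So Problem \ref{prob1} is the first case of a wider question.

\begin{problem}\label{prob2}
How small can $m(X)$ be, given $n$ and $c$?
\end{problem}

\subsection{Koszul syzygies}

The degree $d-1$ is that of the \emph{Koszul syzygies} $f_je_i-f_ie_j$. When the singularities are isolated and weighted homogeneous, Hodge theory gives a range of degrees in which they generate all syzygies \cite{DSa}. In general a Koszul syzygy can be a combination of syzygies of lower degree, and the difficulty is to bound how often this happens.

This is a question about the product $\ext^2\mathrm{Tor}_1\to\mathrm{Tor}_2$ in the Tor algebra of the Jacobian ring. For perfect almost complete intersections of height three and four, that algebra is known from \cite{BE,Av,Ku}. Jacobian ideals are usually not perfect, and we need all heights.

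\subsection{Statement of the results}

\begin{maintheorem}
Let $X\subset\PP^n$ be a reduced hypersurface of degree $d\geq2$.
\begin{enumerate}
\item[(i)] $m(X)\geq n$, with equality if and only if $X$ is free. Thus $d_{n+1}\leq d-1$ whenever $X$ is not free.
\item[(ii)] If $X$ has at most isolated singularities and is not a cone, then
\[
m(X)\geq\binom{n+1}{2}-1 .
\]
Equality holds if and only if, in suitable linear coordinates, $(f_0,f_1,f_2)$ is a Cohen--Macaulay ideal of height two. In that case $d_1+d_2=d-1$ and all other exponents equal $d-1$.
\item[(iii)] If $c\leq3$ or $5c\geq 3n+6$, then $m(X)\geq n+\binom{c-1}{2}$.
\end{enumerate}
\end{maintheorem}

Part (i) solves Problem \ref{prob1}, in every dimension. Its proof is short and close to that of Saito's criterion \cite{Sa}. Parts (ii) and (iii) make no assumption on the type of the singularities. They rest on Proposition \ref{rank}: if the Koszul syzygy of a bivector is not a minimal generator, then the bivector has small rank. All three bounds are sharp, see Examples \ref{cone} and \ref{susp}.

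In Section \ref{appl} we give the resulting statement for surfaces, and a splitting criterion for distributions. Section \ref{obs} contains two further restrictions on the exponents. We do not solve Problem \ref{prob2} in the range $4\leq c<(3n+6)/5$. There Theorem \ref{linear} gives a weaker, linear bound.

\section{Preliminaries}

\subsection{The Koszul complex}\label{setting}

Let $A_1,\dots,A_N\in S$ be forms of the same degree $e\geq1$, generating an ideal $J$ of height $c\geq2$. Put
\[
t=N-c,\qquad \mm=(x_0,\dots,x_n).
\]
Let $V$ be a vector space with basis $e_1,\dots,e_N$. The Koszul complex is $\Lambda=S\otimes\ext V$, with the $S$-linear antiderivation $\partial$ given by $\partial e_i=A_i$. We use three standard facts, see \cite[Section 1.6]{BH}:
\begin{enumerate}
\item[(K1)] $\partial\Lambda\subseteq\mm\Lambda$;
\item[(K2)] $\Lambda_\pp$ is split exact for every prime $\pp\not\supseteq J$;
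\item[(K3)] $H_i(\Lambda)=0$ for $i>t$.
\end{enumerate}
The syzygy module $Z=\ker(\partial:\Lambda_1\to\Lambda_0)$ has rank $N-1$. We grade it by the degree of the coefficients, so $\partial(\ext^2V)\subseteq Z_e$.

\begin{definition}
Let $s$ be the number of minimal generators of $Z$ of degree $<e$, and $m$ the number of those of degree $\leq e$. Put
\[
W=\{\theta\in\ext^2V:\ \partial\theta\in\mm Z\}.
\]
\end{definition}

Choose minimal generators $\rho_1,\dots,\rho_s$ in degrees $<e$. Then
\begin{equation}\label{span}
\partial W\subseteq\mm\rho_1+\dots+\mm\rho_s .
\end{equation}
Since $W$ is the kernel of $\ext^2V\to(Z/\mm Z)_e$, we also have
\begin{equation}\label{count}
m\geq s+\binom N2-\dim W .
\end{equation}

\begin{remark}\label{reduction}
For a hypersurface, take $e=d-1$ and let $A_1,\dots,A_N$ be a basis of the linear span of the $f_i$. Then $AR(f)\simeq S^{\,n+1-N}\oplus Z$, with the first summand generated in degree $0$. Hence
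\[
m(X)=n+1-N+m,
\]
and $X$ is free if and only if $Z$ is free.
\end{remark}

\subsection{Spaces of bivectors of bounded rank}

The next two lemmas are known. We include their short proofs.

\begin{lemma}\label{lines}
Let $U\subseteq\ext^2V$ be a subspace with $\theta\wedge\theta=0$ for all $\theta\in U$. Then either $U\subseteq v\wedge V$ for some $v\neq0$, or $U=\ext^2V'$ with $\dim V'=3$.
\end{lemma}
\begin{proof}
Every nonzero $\theta\in U$ is decomposable, so it defines a line in $\PP(V)$. By polarization $\theta\wedge\theta'=0$ on $U$, so any two of these lines meet. Pairwise incident lines all pass through one point or all lie in one plane. Finally, when $\dim V'=3$, every proper subspace of $\ext^2V'$ lies in some $v\wedge V'$.
\end{proof}

The theorem of Erd\H{o}s and Gallai \cite{EG} states that a graph on $N\geq2t+1$ vertices with no $t+1$ pairwise disjoint edges has at most
\begin{equation}\label{EGbound}
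\max\left\{\binom{2t+1}{2},\ \binom N2-\binom{N-t}{2}\right\}
\end{equation}
edges. The idea of reducing spaces of bounded rank to matchings is due to Meshulam, see \cite{Me,GM}.

\begin{lemma}\label{matching}
Let $N\geq 2t+1$, and let $U\subseteq\ext^2V$ be a subspace with $\theta^{t+1}=0$ for all $\theta\in U$. Then $\dim U$ is at most the number \eqref{EGbound}.
\end{lemma}
\begin{proof}
The hypothesis defines a closed $GL(V)$-invariant subset of a Grassmannian. Let $\CC^*$ act on $e_i$ with weight $2^i$, and replace $U$ by a limit point of its orbit. The weights of the $e_i\wedge e_j$, $i<j$, are distinct. So $U$ is now spanned by some of these vectors, which we view as the edges of a graph. The sum $\theta$ of $t+1$ pairwise disjoint edges would satisfy $\theta^{t+1}\neq0$. Hence the theorem of Erd\H{o}s and Gallai applies.
\end{proof}

\section{Main Theorem}

We keep the notation of Section \ref{setting}. We first prove a criterion for freeness, and then bound the rank of the elements of $W$.

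\begin{proposition}\label{free}
Let $M\subseteq Z$ be a submodule containing $\partial\Lambda_2$. Then $M$ has rank $N-1$. If $M$ is generated by $N-1$ elements, then these elements form a basis of $Z$.
\end{proposition}
\begin{proof}
A prime $\pp$ of height at most one does not contain $J$, so $M_\pp=Z_\pp$ by (K2). Taking $\pp=0$ gives the rank. It also shows that $N-1$ generators of $M$ form a basis of $Z$ over the fraction field of $S$. The coordinates of any $z\in Z$ in this basis lie in $S_\pp$ for every prime $\pp$ of height one. As $S$ is normal, they lie in $S$.
\end{proof}

\begin{proposition}\label{rank}
Every $\theta\in W$ satisfies $\theta^{t+1}=0$ in $\ext V$.
\end{proposition}
\begin{proof}
By \eqref{span}, write $\partial\theta=\sum b_j\rho_j$ with $b_j\in\mm$. Let $G$ be a free $S$-module with basis $\varepsilon_1,\dots,\varepsilon_s$, and put
\[
\beta=\sum b_j\varepsilon_j\in\mm G .
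\]
Let $\rho:\ext G\to\Lambda$ be the $S$-algebra map with $\rho(\varepsilon_j)=\rho_j$. Its values are cycles, and $\rho(\beta)=\partial\theta$.

For $0\leq q\leq t+1$ define
\[
\Phi_q:\ext^qG\to\Lambda_{2t+2-q},\qquad
\Phi_q(u)=\frac{\theta^{\,t+1-q}}{(t+1-q)!}\wedge\rho(u),
\]
and set $\Phi_{t+2}=0$. The Leibniz rule gives
\begin{equation}\label{phi}
\partial\Phi_q(u)=\Phi_{q+1}(\beta\wedge u),\qquad 0\leq q\leq t+1 .
\end{equation}

By descending induction on $q$, we construct $S$-linear maps $\Psi_q:\ext^qG\to\Lambda_{2t+3-q}$ such that
\begin{equation}\label{psi}
\partial\Psi_q(u)=\Phi_q(u)-\Psi_{q+1}(\beta\wedge u).
\end{equation}
Take $\Psi_{t+2}=\Psi_{t+3}=0$, so that \eqref{psi} holds for $q=t+2$. Let $0\leq q\leq t+1$, and suppose that \eqref{psi} holds for $q+1$. By \eqref{phi}, applying $\partial$ to the right hand side of \eqref{psi} gives
\[
\Phi_{q+1}(\beta\wedge u)-\Phi_{q+1}(\beta\wedge u)+\Psi_{q+2}(\beta\wedge\beta\wedge u)=0 .
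\]
So that side is a cycle, of homological degree $2t+2-q>t$. By (K3) it is a boundary. Since $\ext^qG$ is free, we can define $\Psi_q$ by choosing preimages on a basis.

For $q=0$ and $u=1$, equation \eqref{psi} reads
\[
\frac{\theta^{\,t+1}}{(t+1)!}=\Psi_1(\beta)+\partial\Psi_0(1).
\]
The right hand side lies in $\mm\Lambda$, by (K1) and because $\beta\in\mm G$. The left hand side has constant coefficients. Therefore it vanishes.
\end{proof}

\begin{theorem}\label{forms}
Suppose that $A_1,\dots,A_N$ are linearly independent.
\begin{enumerate}
\item[(i)] $m\geq N-1$, with equality if and only if $Z$ is free.
\item[(ii)] If $t=1$, then $m\geq\binom N2-1$. Equality holds if and only if, after a change of basis of $V$, the ideal $(A_1,A_2,A_3)$ is Cohen--Macaulay of height two. In that case $Z$ has two minimal generators whose degrees add up to $e$, and all the others have degree $e$.
\item[(iii)] If $3t+3\leq2c$, then $m\geq t+\binom c2$.
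\end{enumerate}
\end{theorem}
\begin{proof}
(i) The $m$ minimal generators of degree $\leq e$ span a module that contains $\partial\Lambda_2$. By Proposition \ref{free}, $m\geq N-1$, and equality implies that $Z$ is free. Conversely, if $Z$ is free, it has only $N-1$ minimal generators.

\medskip
(ii) By Proposition \ref{rank}, Lemma \ref{lines} applies to $W$. Suppose first that $W\subseteq v\wedge V$. Then $W$ has a basis $v\wedge v_1,\dots,v\wedge v_w$, with $v,v_1,\dots,v_w$ linearly independent. Since $\partial v\neq0$, the syzygies
\[
\partial(v\wedge v_i)=(\partial v)\,v_i-(\partial v_i)\,v
\]
are linearly independent over $S$. So $s\geq w$ by \eqref{span}, and \eqref{count} gives $m\geq\binom N2$.

Otherwise $W=\ext^2V'$ with $\dim V'=3$. The same argument, applied to a subspace $v\wedge V'$ with $0\neq v\in V'$, shows that $\partial W$ spans a module of rank at least two. So $s\geq2$, and \eqref{count} gives $m\geq\binom N2-1$.

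Assume that equality holds. Then we are in the second case, and $s=2$. We may take $V'=\langle e_1,e_2,e_3\rangle$. The ideal $I=(A_1,A_2,A_3)$ has height at least two, since adding $N-3$ forms to it gives an ideal of height $N-1$. The module spanned by $\partial W$ has rank two and lies in $S\rho_1+S\rho_2$. So nonzero multiples of $\rho_1$ and $\rho_2$ lie in $S\otimes V'$, and hence $\rho_1,\rho_2\in S\otimes V'$. Thus they are syzygies of $A_1,A_2,A_3$, and their span contains the Koszul syzygies of these three forms. Proposition \ref{free} now gives a resolution
\begin{equation}\label{HB}
0\to S(-e-a)\oplus S(-e-b)\to S(-e)^3\to S\to S/I\to0 .
\end{equation}
Hence $I$ is Cohen--Macaulay of height two.

Conversely, suppose that $I$ is Cohen--Macaulay of height two. Its minimal resolution has the form \eqref{HB}, and $a+b=e$ by the Hilbert--Burch theorem. Since $J$ has height $N-1$, the forms $A_4,\dots,A_N$ are a regular sequence on $S/I$. So the minimal resolution of $S/J$ is the tensor product of the resolution \eqref{HB} with their Koszul complex. It follows that $Z$ has two minimal generators of degrees $a,b$, and
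\[
3(N-3)+\binom{N-3}{2}=\binom N2-3
\]
further ones, all of degree $e$.

\medskip
(iii) The hypothesis gives $N\geq2t+1$ and
\[
\binom{2t+1}{2}\leq\binom t2+tc=\binom N2-\binom c2 .
\]
By Proposition \ref{rank} and Lemma \ref{matching}, $\dim W\leq\binom N2-\binom c2$. Hence $m\geq s+\binom c2$ by \eqref{count}. This proves the claim when $s\geq t$.

Suppose that $s<t$. Each $x\in\CC^{n+1}$ defines a linear form $\alpha_x$ on $V$, with $\alpha_x(e_i)=A_i(x)$. The value of $\partial\theta$ at $x$ is the contraction $\iota_{\alpha_x}\theta$. So $\dim\iota_{\alpha_x}W\leq s$ by \eqref{span}. As the $A_i$ are linearly independent, we can choose a basis $\alpha_1,\dots,\alpha_N$ of $V^*$ among the $\alpha_x$. Put
\[
W_i=\{\theta\in W:\ \iota_{\alpha_1}\theta=\dots=\iota_{\alpha_i}\theta=0\},
\]
so that $W_0=W$ and $W_N=0$. Contraction with $\alpha_i$ embeds $W_{i-1}/W_i$ in $\iota_{\alpha_i}W$. By skew-symmetry, the image is annihilated by $\alpha_1,\dots,\alpha_i$. Therefore
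\[
\dim W\leq\sum_{i=1}^N\min(s,N-i)=\binom N2-\binom{N-s}{2},
\]
and \eqref{count} gives $m\geq s+\binom{N-s}{2}$. This expression is non-increasing for $0\leq s\leq N-2$. Since $s<t\leq N-2$, it is at least $t+\binom c2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We apply Theorem \ref{forms} as in Remark \ref{reduction}. Part (i) is immediate.

In part (ii) we have $N=n+1$ and $t\leq1$. If $t=0$, the $f_i$ form a regular sequence. Then $m(X)=\binom{n+1}{2}$, and $(f_0,f_1,f_2)$ has height three in all coordinates. If $t=1$, we use Theorem \ref{forms}(ii), noting that every change of basis of $V$ comes from a linear change of coordinates.

In part (iii), suppose that $5c\geq3n+6$. Since $t\leq n+1-c$, we have $3t+3\leq2c$. Thus
\[
m(X)\geq n+1-N+t+\binom c2=n+\binom{c-1}{2}.
\]
If $c=2$, the bound is part (i). If $c=3$, then $X$ is not free, because the Jacobian ring of a free hypersurface has projective dimension at most two. So the bound again follows from (i).
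\end{proof}

\section{Applications}\label{appl}

For surfaces we obtain the conjecture of Dimca and Sticlaru, together with a stronger statement in the normal case.

\begin{theorem}\label{surfaces}
Let $X\subset\PP^3$ be a reduced surface of degree $d$ that is not free. Then $d_4\leq d-1$. If $X$ is normal and not a cone, then $d_5\leq d-1$, and exactly one of the following holds:
\begin{enumerate}
\item[(a)] $p\geq6$ and $d_6\leq d-1$;
\item[(b)] the exponents are $(a,\,d-1-a,\,d-1,\,d-1,\,d-1)$ for some $a\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Planes are free, so $d\geq2$. A normal surface has isolated singularities. Apply parts (i) and (ii) of the Main Theorem with $n=3$.
\end{proof}

The following examples show that the bounds cannot be improved.

\begin{example}\label{cone}
Let $f=x_0^d+\dots+x_{c-1}^d$ with $2\leq c\leq n+1$. The exponents are $0$, repeated $n+1-c$ times, and $d-1$, repeated $\binom c2$ times. So $m(X)=n+\binom{c-1}{2}$. For $n=c=3$ the exponents are $(0,d-1,d-1,d-1)$. This surface is not free, it has $d_4=d-1$, and it has no fifth exponent.
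\end{example}

\begin{example}\label{susp}
For $d\geq3$, let
\[
f=x_0(x_1^{d-1}+x_2^{d-1})+x_3^d+\dots+x_n^d .
\]
This hypersurface has isolated singularities and is not a cone. Up to nonzero constants, $f_0,f_1,f_2$ are the maximal minors of
\[
\begin{pmatrix}x_0&-x_1&-x_2\\ 0&x_2^{d-2}&-x_1^{d-2}\end{pmatrix}.
\]
They generate an ideal of height two, which is therefore Cohen--Macaulay. So $m(X)=\binom{n+1}{2}-1$.
\end{example}

\medskip

The results of Section 3 do not require the $A_i$ to be partial derivatives. Let $\omega=\sum_{i=0}^nA_i\,dx_i$ define a codimension one distribution on $\PP^n$. This means that the $A_i$ are forms of degree $e$ without common factor, and that $\iota_R\omega=0$ for the radial vector field $R$. The tangent sheaf $T_\omega$ splits exactly when the singular scheme is arithmetically Cohen--Macaulay of codimension two, see \cite{GP,CJV}. Splitting can also be detected in bounded degree.

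\begin{theorem}\label{split}
The sheaf $T_\omega$ is a direct sum of line bundles if and only if there are homogeneous vector fields $Y_1,\dots,Y_{n-1}$ with $\iota_{Y_j}\omega=0$ such that every field
\[
A_j\frac{\partial}{\partial x_i}-A_i\frac{\partial}{\partial x_j}
\]
is an $S$-linear combination of $R,Y_1,\dots,Y_{n-1}$.
\end{theorem}
\begin{proof}
Here $Z$ is the module of polynomial vector fields annihilated by $\omega$. The Euler sequence identifies $Z/SR$ with $\bigoplus_\ell H^0(T_\omega(\ell))$, up to a shift. If $T_\omega$ splits, we take for the $Y_j$ lifts of a homogeneous basis of this module. Conversely, given the $Y_j$, Proposition \ref{free} shows that $R,Y_1,\dots,Y_{n-1}$ is a basis of $Z$. So $Z/SR$ is free, and $T_\omega$ splits.
\end{proof}

\section{Obstructions for the exponents}\label{obs}

We end with two restrictions that hold for all $n$ and $c$. The first shows that $d-1$ must be an exponent unless the singular locus is large.

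\begin{theorem}\label{large}
If $d-1$ is not an exponent of $X$, then $\dim\sing(X)\geq\lfloor (n-1)/2\rfloor$.
\end{theorem}
\begin{proof}
In the notation of Remark \ref{reduction}, the hypothesis gives $(Z/\mm Z)_e=0$. So $W=\ext^2V$. A general bivector has a nonzero power of order $\lfloor N/2\rfloor$, hence $t\geq\lfloor N/2\rfloor$ by Proposition \ref{rank}. Therefore
\[
n+1-c=(n+1-N)+t\geq\lfloor (n+1)/2\rfloor ,
\]
and $\dim\sing(X)=n-c$.
\end{proof}

The determinant of the generic symmetric $3\times3$ matrix attains this bound. Its Jacobian ideal defines the Veronese surface in $\PP^5$, and all its exponents equal $1$.

\medskip

The second restriction uses a Chern class argument that is familiar from the study of matrices of constant rank, see \cite{We}.

\begin{theorem}\label{linear}
Every reduced hypersurface of degree $d\geq2$ satisfies $m(X)\geq n+c-2$.
\end{theorem}
\begin{proof}
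Use Remark \ref{reduction}, and put $k=m-(N-1)\geq0$. We must show that $k\geq c-2$. Let $a_1,\dots,a_m$ be the degrees of the minimal generators of $Z$ of degree $\leq e$. They are positive, since the $A_i$ are linearly independent.

Choose a linear subspace $\PP^{c-1}\subseteq\PP^n$ disjoint from $\sing(X)$. By (K2), we have on it an exact sequence of vector bundles
\[
0\to\mathcal K\to\bigoplus_{i=1}^m\OO(-a_i)\to\OO^{N}\to\OO(e)\to0,
\]
with $\mathcal K$ of rank $k$. If $h$ is the hyperplane class, the total Chern class of $\mathcal K^\vee$ is $P(h)$, where
\[
P(u)=(1-eu)\prod_{i=1}^m(1+a_iu).
\]
This polynomial has only real roots, and its degree is $k+N\geq k+2$.

Suppose that $k\leq c-3$. Then the coefficients of $u^{k+1}$ and $u^{k+2}$ in $P$ vanish. So the nonzero polynomial $P^{(k+1)}$ has a multiple root at $0$. By Rolle's theorem, if a polynomial has only real roots, then so does its derivative, and every multiple root of the derivative is a multiple root of the polynomial. Applying this $k+1$ times gives $P(0)=0$, a contradiction.
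\end{proof}

\end{document}
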